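\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\ad{{\rm ad}\,}
\def\gr{{\rm gr}\,}
\def\End{{\rm End}}
\def\fa{\mathfrak{a}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\fspin{\mathfrak{spin}}

\title{Classification of the Infinite Dimensional Representations of Simple
Lie Groups that Remain Irreducible on a Reductive Subgroup}
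\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynkin determined the finite dimensional irreducible representations of a
simple Lie algebra that remain irreducible on a proper subalgebra. We solve
the corresponding problem for arbitrary infinite dimensional simple modules
and reductive subalgebras, and then for irreducible unitary representations
of real simple Lie groups. The method comes from work of Wolf, Podest\`a and
Xu on Killing vector fields: a moment map has constant norm on an adjoint
orbit, and this forces a transitive action. Ten families of pairs occur. The
module must satisfy explicit quadratic relations and must differ from its
twists by a finite group of automorphisms, and these conditions are
sufficient. The one exception is a single Casimir eigenvalue for
$\fg_2\subset\fso_7$, where the answer is given by triality.
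\end{abstract}

\section{Introduction}\label{sec1}

Fix a complex semisimple Lie algebra $\fg$ with Killing form $b$ and adjoint
group $G_\C$, and a connected reductive algebraic subgroup $H_\C\ne G_\C$
with Lie algebra $\fh$. Let $\fm=\fh^\perp$ and let $\mu:\fg\to\fh$ be the
orthogonal projection. A simple $\fg$--module $V$ nearly always becomes
reducible on $\fh$. Our purpose is to find all the exceptions in which $\fg$
is simple and $V$ is infinite dimensional. Nothing else is assumed about $V$.
As a consequence we decide when an irreducible unitary representation of a
noncompact simple Lie group remains irreducible on a connected reductive
subgroup.
\smallskip

The finite dimensional problem was solved by Dynkin \cite{D1952a}. The
infinite dimensional problem is surveyed by Kobayashi \cite{K2011}. Examples
are known among derived functor modules and highest weight modules
\cite{K2011}, degenerate principal series \cite{KOP2011}, and minimal
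representations \cite{BZ1994,LS1988,V1994}. Those results concern particular
pairs or particular series of representations. To our knowledge there has
been no classification.
\smallskip

We follow the plan of Wolf, Podest\`a and Xu \cite{WPX2015}. They read
constant length of a Killing vector field as constancy of $b(\mu,\mu)$ on an
elliptic orbit, move between real forms through $G_\C$, deduce transitivity
from \cite{GP2004}, and apply Onishchik's theorem \cite{O1962}. Here the
Casimir element of $\fh$ acts on $V$ as a scalar. Its symbol is $b(\mu,\mu)$,
which is therefore constant on a nilpotent orbit.
\smallskip

In Section \ref{sec2} we use a compact real form to show that $\mu$ is then a
finite map on the closure of that orbit. Section \ref{sec3} lists the
resulting pairs $(\fg,\fh)$; this list is known \cite{BK1994,P2024}. In
Section \ref{sec4} we find the possible annihilators of $V$ and compute the
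image of $U(\fh)$ modulo each of them. The main result is Theorem \ref{main}
in Section \ref{sec5}. Sections \ref{sec6} and \ref{sec7} carry it to unitary
representations of absolutely simple groups and of complex simple groups, and
Theorem \ref{summary} collects the conclusions. Groups that are not simple are
not treated.
\smallskip

Let $I\subset U(\fg)$ be the annihilator of $V$ and put $A=U(\fg)/I$. The
algebra $A^\fh$ of $\ad\fh$--invariants embeds in $\End_\fh(V)$. A simple
module of countable dimension over a complex algebra has only scalar
endomorphisms (Dixmier's form of Schur's Lemma). Hence

\begin{lemma}\label{schur}
If $V$ has finite length over $\fh$ then $\dim A^\fh<\infty$. If $V$ is simple
over $\fh$ then $A^\fh=\C$.
\end{lemma}

\section{The Moment Map}\label{sec2}

Identify $\fg$ with $\fg^*$ by $b$. On each adjoint orbit $\mu$ is the moment
map of $H_\C$. The {\em associated variety} of $I$ is the zero set of
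$\gr I\subset S(\fg)$. It is closed and $G_\C$--stable, it consists of
nilpotent elements, and it is $\{0\}$ only if $\dim V<\infty$. The use of
associated varieties in branching problems is due to Kobayashi \cite{K1998};
for the role of $A^\fh$ see also Kitagawa \cite{Ki2021}.

\begin{proposition}\label{moment}
Let $X\ne\emptyset$ be a closed $G_\C$--stable set of nilpotent elements. The
following are equivalent, and they imply $b(\mu(x),\mu(x))=0$ for all $x\in X$.

{\rm (1)} Every $H_\C$--invariant regular function on $X$ is constant.

{\rm (2)} $X\cap\fm=\{0\}$.

\noindent If $X$ is the associated variety of $I$, they are also equivalent to
$\dim A^\fh<\infty$, and they imply that $A$ is a finitely generated left
$U(\fh)$--module.
\end{proposition}

\begin{proof}
The set $X$ is a finite union of orbits and is a cone. Assume (1). Then
$b(\mu,\mu)$ vanishes on $X$. Choose a compact real form $\fg_u$ of $\fg$ such
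that $\fh_u=\fh\cap\fg_u$ is a compact real form of $\fh$, and let $\tau$ be
conjugation over $\fg_u$. Take $x\in X\cap\fm$ and put $y=-\tau x$ and
$\eta=\mu([y,x])$. Then
$$
\mu(e^{t\,\ad y}x)=t\eta+O(t^2),
$$
so $b(\eta,\eta)=0$. But $\eta\in i\fh_u$, where $b$ is positive definite.
Thus $\eta=0$. Put $\|z\|^2=-b(z,\tau z)$. For $\xi\in i\fh_u$ the derivative
of $\|e^{t\,\ad\xi}x\|^2$ at $t=0$ is $-2b(\xi,\eta)=0$. By the Kempf--Ness
theorem \cite{KN1979}, an orbit on which the norm has a critical point is
closed. Invariants separate closed orbits, so $x=0$. This proves (2).

Assume (2). As $X$ is a cone, $\mu|_X$ is finite. So on each $G_\C$--orbit in
$X$ there is a point $x$ where $d\mu$ is injective. The kernel of $d\mu_x$ is
the symplectic orthocomplement of $[\fh,x]$, so $H_\C x$ is open in $G_\C x$.
An invariant is therefore constant on each orbit. Every orbit has $0$ in its
closure, and (1) follows.

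By complete reducibility $\gr(A^\fh)=(\gr A)^\fh$. This is a finitely
generated graded algebra whose reduced ring is $\C[X]^{H_\C}$, so it is finite
dimensional exactly when (1) holds. Finally, (2) makes $\gr A$ a finite
$S(\fh)$--module.
\end{proof}

\begin{remark}\label{ss}{\rm
Suppose that (1) holds and $X$ spans $\fg$. A central element of $\fh$ defines
an invariant linear function, so it is zero. Thus $\fh$ is semisimple. This
also shows that nothing was lost in taking $\fh$ algebraic. A subalgebra
reductive in $\fg$ has the same invariants as its algebraic hull, and it
equals that hull if the hull is semisimple.}\hfill$\diamondsuit$
\end{remark}

\section{The Ten Pairs}\label{sec3}

Until the end of Section \ref{sec5} the algebra $\fg$ is simple. Let $\cO$ be
the orbit of a highest root vector. It lies in the closure of every nonzero
nilpotent orbit. So if $V$ is infinite dimensional and simple over $\fh$, then
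\begin{equation}\label{miss}
\cO\cap\fm=\emptyset .
\end{equation}

We regard $S^2\fg$ as a subspace of $U(\fg)$ by symmetrization. Let $C_\fg$
and $C_\fh$ be the Casimir elements defined by $b$. The module $S^2\fg$ is
multiplicity free, and we write
$$
S^2\fg=\C C_\fg\oplus W_0\oplus\fg^{(2)},
$$
where $\fg^{(2)}$ is the Cartan square. By a theorem of Kostant (see
\cite{G1982}), the ideal of the cone of highest weight vectors in an
irreducible module is generated by quadrics. In particular $C_\fg$ and $W_0$
generate the ideal of $\overline\cO$.

\begin{proposition}\label{oni}{\rm \cite{O1962}}
Suppose that $H_\C$ is transitive on a flag manifold $Z$ of $G_\C$ of positive
dimension. Up to automorphism, $(\fg,\fh,Z)$ is
$(\fsl_{2n},\fsp_{2n},\bP^{2n-1})$, or $(\fso_{2n+2},\fso_{2n+1})$ with $Z$ a
variety of pure spinors, or $(\fso_7,\fg_2)$ with $Z$ the $5$--dimensional
quadric.
\end{proposition}

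By triality the second case includes $\fspin_7$ acting on the
$6$--dimensional quadric. Let $\Gamma$ be the group of automorphisms of $\fg$
that fix $\fh$ pointwise. The next list is that of the shared orbits of
Brylinski and Kostant \cite{BK1994}, as completed by Panyushev \cite{P2024}.
We include a short proof based on Proposition \ref{oni}.

\begin{proposition}\label{pairs}
If {\rm (\ref{miss})} holds then, up to automorphism, $(\fg,\fh)$ is one of
the following.
$$
\begin{array}{rlll}
 &\fg&\fh&\Gamma\\ \hline
1.&\fsl_{2n},\ n\ge2&\fsp_{2n}&\Z_2\\
2.&\fso_N,\ N\ge7&\fso_{N-1}&\Z_2\\
3.&\fso_7&\fg_2&1\\
4.&\fsp_{2n}&\fsp_{2n_1}\oplus\dots\oplus\fsp_{2n_r},\ \sum n_i=n,\ r\ge2
   &\Z_2^{r-1}\\
5.&\fso_8&\fg_2&S_3\\
6.&\fso_9&\fspin_7\subset\fso_8&\Z_2\\
7.&\fg_2&\fsl_3&\Z_3\\
8.&\ff_4&\fso_9&\Z_2\\
9.&\ff_4&\fso_8&\Z_2\times\Z_2\\
10.&\fe_6&\ff_4&\Z_2
\end{array}
$$
Here $\fh=\fg^\Gamma$ except in cases $3$ and $6$.
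\end{proposition}

\begin{proof}
By Proposition \ref{moment} and Remark \ref{ss}, $H_\C$ has no nonconstant
invariant on $\overline\cO$, and $\fh$ is semisimple and nonzero.
\smallskip

Suppose $\fg=\fsl(F)$. Then $\cO$ consists of the nonzero $v\otimes f$ with
$f(v)=0$. Condition (\ref{miss}) says that $\fh v+\C v=F$ for every $v\ne0$.
So $H_\C$ is transitive on $\bP(F)$ and we are in case 1.
\smallskip

Suppose $\fg=\fsp(F)=S^2F$. Then $\cO$ consists of the squares $v^2\ne0$. Let
$v$ be a highest weight vector, of weight $\lambda$, of an irreducible
$\fh$--submodule $F_1$. As $\mu(v^2)\ne0$, the weight $2\lambda$ is the
highest root of a simple ideal of $\fh$. Hence that ideal is symplectic and
$F_1$ is its standard module. Two copies of $F_1$ in $F$ would give a nonzero
invariant quadratic form on $F$, and so an invariant on $\overline\cO$. The
summands of $F$ are therefore inequivalent and orthogonal, and we are in
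case 4.
\smallskip

Suppose $\fg=\fso(F)$ with $\dim F=N\ge7$. Then $\cO$ consists of the
$v\wedge w$ where $v,w$ span an isotropic plane. Let $v$ be a highest weight
vector of a nontrivial irreducible $\fh$--submodule. It is isotropic. By
(\ref{miss}) the space $(\fh v+\C v)^\perp/\C v$ has no nonzero isotropic
vector, so its dimension is at most $1$. Thus the closed orbit $Y=H_\C[v]$ has
codimension at most $1$ in the quadric $Z\subset\bP(F)$. If $Y=Z$ then
Proposition \ref{oni} gives case 3, or case 2 with $N=8$.

Otherwise $Y$ is cut out in $Z$ by an $H_\C$--invariant form of some degree
$d$. If $d\ge2$ then $Y$ spans $F$, so $F$ is irreducible, and $d=2$ by
Kostant's theorem. That gives two independent invariant quadratic forms on
$F$, contrary to Schur's Lemma. So $Y=Z\cap e^\perp$ for a fixed vector $e$,
which is not isotropic because $Y$ is smooth. Proposition \ref{oni} for
$\fso(e^\perp)$ now gives cases 2, 5 and 6.
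\smallskip

Finally let $\fg$ be exceptional. We first find an ideal of $\fh$ of Dynkin
index $1$. In a Cartan subalgebra of $\fh$ choose $\xi$ on which the weights
of $\fg$ take distinct real values. The top eigenspace $\fg'$ of $\ad\xi$ is
irreducible under the centralizer $L$ of $\xi$ and contains a highest root
vector $e$ of $\fg$. The projective variety $L[e]$ spans $\bP(\fg')$ and
misses $\bP(\fg'\cap\fm)$. But $\fg'\cap\fm$ has codimension
$\dim(\fg'\cap\fh)\le1$ in $\fg'$. Hence $\fg'=\C e\subset\fh$, and the simple
ideal $\fh_1$ that contains $e$ has index $1$.

Let $\kappa$ and $k$ be the dual Coxeter numbers of $\fg$ and $\fh_1$. For
$\fg=\fg_2,\ff_4,\fe_6,\fe_7,\fe_8$ we have $\kappa=4,9,12,18,30$. The module
$W_0$ is irreducible of dimension $27$, $324$, $650$, $1539$, $3875$, and
$C_\fg$ acts on it by $\frac53-\frac2\kappa$. View $S^2\fg$ as the space of
symmetric endomorphisms $P$ of $\fg$. For an orthonormal basis $\{x_a\}$ put
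$$
\Phi(P)={\sum}_a\ad(x_a)\,P\,\ad(x_a)=P-\tfrac12\,C_\fg\cdot P .
$$
As $b(\mu,\mu)$ vanishes on $\cO$, we have $\mu\in\C\,{\rm Id}+W_0$. Therefore
$$
\Phi(\mu)=\bigl(\tfrac16+\tfrac1\kappa\bigr)\mu+
\bigl(\tfrac56-\tfrac1\kappa\bigr)\tfrac{\dim\fh}{\dim\fg}\,{\rm Id}.
$$
Using a basis adapted to $\fh\oplus\fm$, we see that $\Phi(\mu)$ acts on
$\fh_1$ as $C_\fh$ does, namely by $k/\kappa$. So $k<\kappa$, and in the five
cases
$$
\dim\fh=6k-10,\quad 8k-20,\quad \tfrac{26}3(k-3),\quad
\tfrac{19}2(k-4),\quad\tfrac{31}3(k-6).
$$
The least dimension of a simple Lie algebra with dual Coxeter number $k$ is
$3,8,14,52,78,133$ for $k=2,3,4,9,12,18$, and is $\frac12(k+1)(k+2)$ for the
other $k<30$. The inequality $\dim\fh\ge\dim\fh_1$ leaves only $k=3$ in
$\fg_2$, $k=6$ and $k=7$ in $\ff_4$, and $k=9$ in $\fe_6$. Each time it is an
equality, so $\fh=\fh_1$ is $\fsl_3$, $\fso_8$, $\fso_9$ or $\ff_4$. These
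subalgebras are unique up to conjugacy \cite{D1952b}, and we have cases 7
through 10.
\end{proof}

\section{Quadratic Relations}\label{sec4}

If $\fg$ is not of type $A$, then $U(\fg)$ has exactly one completely prime
ideal $J_0$ with associated variety $\overline\cO$. This is the {\em Joseph
ideal}. It is maximal, and $\gr J_0$ is the prime ideal of $\overline\cO$
\cite{J1976,G1982,GS2004}. We use Garfinkle's description of it.

\begin{lemma}\label{joseph}
Let $\fg$ be not of type $A$. A primitive ideal of infinite codimension
contains $W_0$ if and only if it is $J_0$.
\end{lemma}

\begin{proof}
No summand of $W_0$ is isomorphic to $\C$ or $\fg$, so $W_0\subset\gr J_0$
implies $W_0\subset J_0$. Conversely let $I\supset W_0$. Then $\gr I$ contains
the ideal of $\overline\cO$ and vanishes on $\cO$, so it equals that prime
ideal. Thus $I$ is completely prime.
\end{proof}

To each of the ten pairs we attach a $\Gamma$--stable submodule
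$W\subset S^2\fg$:
\begin{equation}\label{defW}
W=\begin{cases}
\text{the summand of highest weight }\omega_2+\omega_{2n-2}&\text{in case 1},\\
S^2_0\C^N,\text{ the traceless part of }x\mapsto x^2&\text{in case 2},\\
\Lambda^4\C^7,\text{ the components of }x\mapsto x\wedge x&\text{in case 3},\\
W_0&\text{in cases 4 through 10}.
\end{cases}
\end{equation}
For $\fso_N$ we have $W_0=S^2_0\C^N\oplus\Lambda^4\C^N$. When $N=8$ the second
summand splits in two, and triality permutes the three pieces.

\begin{lemma}\label{fixedvec}
Every irreducible summand of $W$ has a nonzero $\fh$--fixed vector, and
$C_\fh\in\C C_\fg+W$. If $V$ is simple over $\fh$ then $W\subset I$.
\end{lemma}

\begin{proof}
The highest weights of the modules with an $\fh$--fixed vector form a monoid
with the following generators \cite{Kr1979}: the $\omega_{2i}$ in case 1;
$\omega_1$ in case 2; the spin weight in case 3; the $\omega_{2i}$ with
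$i\le\min(n_1,n_2)$ in case 4 with $r=2$; and the highest weights of the
modules of dimension $7$, $26$ and $27$ in cases 7, 8 and 10. In each of these
cases $W$ is exactly the sum of the nontrivial summands of $S^2\fg$ that have
a fixed vector. For case 4 with any $r$, note that $\fh$ lies in a subalgebra
with $r=2$ and that $\fg^{(2)}=S^4\C^{2n}$ has no fixed vector.

In case 5, $\fh$ lies in three subalgebras $\fso_7$. Each fixes a vector in
one of the three summands of $W_0$, and their Casimir elements add up to
$\frac32(C_\fh+C_\fg)$. In case 9, $\fh$ lies in three subalgebras $\fso_9$
whose Casimir elements add up to $2C_\fh+C_\fg$. In case 6, $\fh$ fixes a
vector in $S^2_0\C^9$ and the Cayley form in $\Lambda^4\C^9$, and we apply
case 2 to both steps of $\fspin_7\subset\fso_8\subset\fso_9$. This proves the
first sentence.

Let $V$ be simple over $\fh$, and let $w\ne0$ be a fixed vector in a summand
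of $W$. By Lemma \ref{schur} it acts on $V$ as a scalar. So $[\fg,w]\subset I$,
and $I$ contains the whole summand.
\end{proof}

In cases 4 through 10 the annihilator is thus $J_0$. The next proposition
gives the annihilators in the other cases. We write $L(\lambda)$ for the
simple module of highest weight $\lambda=(\lambda_1,\lambda_2,\dots)$ in the
usual coordinates.

\begin{proposition}\label{ideals}
In cases $1$, $2$ and $3$, the primitive ideals that contain $W$ are the
annihilators of the following $L(\lambda)$.

{\rm 1.} $\lambda=(-1,\dots,-1,t,0,\dots,0)$ modulo $\C(1,\dots,1)$, with
$t\in\C$ in any position.

{\rm 2.} $(\lambda_i-\lambda_{i+1})(\lambda_i+\lambda_{i+1}+\frac N2-i-1)=0$
for $1\le i<m=[\frac N2]$, and in addition $\lambda_m\in\{0,\frac12\}$ if $N$
is odd.

{\rm 3.} $\lambda=(t,0,0)$, $(-1,t,0)$ or $(-1,-1,t)$, with $t\in\C$.
\end{proposition}

\begin{proof}
Every primitive ideal is the annihilator of some $L(\lambda)$ \cite{Du1977}.
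Let $v$ be the highest weight vector and $W^0$ the zero weight space of $W$.
The submodule $W\cdot L(\lambda)$ has $\lambda$--weight space $W^0v$. So it is
zero exactly when $W^0v=0$.

In case 1 put $w_{ij}=E_{ii}E_{jj}-\frac12(E_{ij}E_{ji}+E_{ji}E_{ij})$. For
$i<j$ it acts on $v$ by $\lambda_i\lambda_j-\frac12(\lambda_i-\lambda_j)$. The
space $W^0$ is spanned by the $w_{ij}+w_{kl}-w_{ik}-w_{jl}$ with distinct
indices. The equations are therefore
$$
(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)=0,\qquad
(\lambda_j-\lambda_k)(\lambda_i-\lambda_l+1)=0\qquad(i<j<k<l).
$$
After a shift the first gives $\lambda=(u,\dots,u,t,0,\dots,0)$. The second
then gives $u=-1$, unless all entries but the first, or all but the last, are
equal. Those weights also have the stated form.

In case 2 the diagonal entries of the symmetrized square act on $v$ by
$\lambda_i^2+(\frac N2-i)\lambda_i+\sum_{j<i}\lambda_j$. For odd $N$ the
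middle entry acts by $\sum_j\lambda_j$. The condition is that all these
numbers agree.

For any $N$, the zero weight space of $\Lambda^4\C^N$ is spanned by the
Pfaffians of the coordinate subalgebras $\fso_4$. These act on $v$ by the
numbers $(\lambda_i+1)\lambda_j$ with $i<j$. That gives case 3.
\end{proof}

Let $C_N$ be the multiple of the Casimir element of $\fso_N$ that acts on
$L(\lambda)$ by $\sum\lambda_i(\lambda_i+N-2i)$. The last two computations and
Lemma \ref{joseph} show that $J_0$ annihilates $L(2-\frac N2,0,\dots,0)$. By
Lemma \ref{fixedvec}, $C_{N-1}$ is a scalar modulo $J_0$. Evaluation on the
highest weight vector gives
\begin{equation}\label{values}
C_8\equiv-8\ \text{ and }\ C_7\equiv-6 \pmod{J_0(\fso_8)},\qquad
C_8\equiv-\tfrac{35}4\pmod{J_0(\fso_9)} .
\end{equation}

Next we compute the image of $U(\fh)$. In cases 1, 2 and 3 let $R$ be the
quotient of $U(\fg)$ by the ideal generated by $W$ and $C_\fg-c$, where
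$c\in\C$. In the other cases let $R=U(\fg)/J_0$. Write $B$ for the image of
$U(\fh)$ in $R$. By Lemma \ref{fixedvec}, $C_\fh$ is a scalar in $R$.

\begin{lemma}\label{linear}
In cases $1,2,3,7,8,9$ and $10$ we have $R=B+B\fm$.
\end{lemma}

\begin{proof}
Let $\{\xi_a\}$ be an orthonormal basis of $\fh$ and let $x,y\in\fm$. Expand
the relation $[x,[y,C_\fh]]=0$ in $R$. It gives
$$
{\sum}_a\bigl([\xi_a,x][\xi_a,y]+[\xi_a,y][\xi_a,x]\bigr)\in\fh\fg+\fg
\subset B+B\fm .
$$
So $B+B\fm$ contains the image of the operator $\Omega=\sum\xi_a\otimes\xi_a$
on $S^2\fm$. On a summand with Casimir eigenvalue $c'$, this operator is
$\frac12(c'-2c_\fm)$, where $c_\fm$ is the eigenvalue on $\fm$. Up to a common
factor in each row, the values are as follows.
$$
\begin{array}{rllll}
\text{case}&\fm&c_\fm&\text{possible summands of }S^2\fm&c'\\ \hline
1&\omega_2&4n&0,\ \omega_2,\ \omega_4,\ 2\omega_2&0,\ 4n,\ 8n-8,\ 8n+4\\
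2&\omega_1&N-2&0,\ 2\omega_1&0,\ 2N-2\\
3&{\bf 7}&12&{\bf 1},\ {\bf 27}&0,\ 28\\
7&{\bf 3}+\overline{\bf 3}&4&{\bf 1},\ {\bf 8},\ {\bf 6},\ \overline{\bf 6}
   &0,\ 9,\ 10,\ 10\\
8&{\bf 16}&9&{\bf 1},\ {\bf 9},\ {\bf 126}&0,\ 8,\ 20\\
9&{\bf 8}_v+{\bf 8}_s+{\bf 8}_c&7&{\bf 1},\ {\bf 8},\ {\bf 56},\ {\bf 35}
   &0,\ 7,\ 15,\ 16\\
10&{\bf 26}&12&{\bf 1},\ {\bf 26},\ {\bf 324}&0,\ 12,\ 26
\end{array}
$$
The first two rows name modules by highest weight and the others by dimension.
In every row $c'\ne2c_\fm$, so $\Omega$ is invertible and
$\fm\,\fm\subset B+B\fm$. Thus $B+B\fm$ is a right ideal containing $1$.
\end{proof}

Put $J=U(\fso_8)/J_0$, with the action of the triality group $S_3$ of case 5.
Let $\sigma\in S_3$ be the involution that fixes $\fso_7$.

\begin{proposition}\label{image}
Except in case $3$ we have $B=R^\Gamma$. In case $3$, if $C_7\ne-6$ in $R$
then $B=R$. If $C_7=-6$ then $\fso_7\subset\fso_8$ induces an isomorphism of
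$R$ onto $J^\sigma$, which carries $B$ onto $J^{S_3}$.
\end{proposition}

\begin{proof}
In cases 1, 2, 7, 8, 9 and 10 we have $\fm^\Gamma=0$, and we average
$R=B+B\fm$ over $\Gamma$. In case 4, $R$ is the even part of the Weyl algebra
of $\C^{2n}$. Then $R^\Gamma$ is the tensor product of the even parts of the
Weyl algebras of the $\C^{2n_i}$, and this is $B$.
\smallskip

Consider case 5. By case 2 the image of $U(\fso_7)$ in $J$ is $J^\sigma$.
There $\Lambda^4\C^7=0$ and $C_7=-6$. Lemma \ref{linear} for case 3 gives
$J^\sigma=B+B\fm'$, where $\fm'=\fm\cap\fso_7$. Averaging over $S_3$ gives
$J^{S_3}=B$.
\smallskip

Consider case 6. By case 2 the image of $U(\fso_8)$ is $R^\Gamma$. Let
$\sigma'$ be the involution of $\fso_8$ that fixes $\fspin_7$. It preserves one
half $\Lambda^4_+$ of $\Lambda^4\C^8$ and exchanges the other half with
$S^2_0\C^8$. Put $R'=U(\fso_8)/(\Lambda^4_+,\,C_8+\frac{35}4)$. By
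(\ref{values}) there is a surjection $R'\to R^\Gamma$; let $\fa$ be its kernel.

The ideal $\fa+\sigma'\fa$ contains all of $W_0(\fso_8)$. A maximal ideal
containing it would lift to $J_0(\fso_8)$ or to an ideal of finite
codimension. Then $C_8$ would be $-8$ or nonnegative, which is false. So
$\fa+\sigma'\fa=R'$. Every element of $R'$ is therefore congruent modulo $\fa$
to some $a\in\sigma'\fa$, and hence to $a+\sigma'a\in(R')^{\sigma'}$. By case 2
again, $(R')^{\sigma'}$ is the image of $U(\fspin_7)$. Thus $B=R^\Gamma$.
\smallskip

It remains to treat case 3. The ring $\cP=S(\fg)/(W)$ is the coordinate ring
of the cone of decomposable bivectors. Let $q\in\cP$ be the symbol of $C_7$.
The compact group $G_2$ is transitive on the real unit decomposable bivectors,
which form the quadric of Proposition \ref{oni}. The isotropy group $U(2)$
fixes just a line in $\fm\cong\C^7$. An equivariant homogeneous map from the
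cone to $\fm$ is determined by its value at one such bivector. So in degree
$d$ it is zero for even $d$, and is a multiple of $q^{(d-1)/2}\,{\rm pr}_\fm$
for odd $d$.

One such map is $x\mapsto *(\mu(x)\wedge\mu(x)\wedge\mu(x))$. In suitable
Cartan coordinates $\mu(1,0,0)=\frac13(2,-1,-1)$, which has rank $6$, so this
map is not zero. Its components lie in $S^3\fh$. Symmetrizing them gives an
$\fh$--map $\psi:\fm\to U(\fh)$. By the previous paragraph there are constants
$\alpha\ne0$ and $\beta$ with
$$
\psi(y)\equiv(\alpha C_7+\beta)\,y \pmod{(W)}\qquad\text{for all }y\in\fm .
$$
Map this identity to $J$. There $\psi(y)$ is fixed by $S_3$, while $y\ne0$ is
not. So $\beta=6\alpha$. If $C_7\ne-6$ in $R$, it follows that $\fm\subset B$
and $B=R$.

Let $C_7=-6$. The Pl\"ucker ring $\cP$ is factorial of dimension $11$. The
element $q$ is irreducible, because a linear factor would be
$\fso_7$--invariant. So $\gr R$ is a quotient of the domain $\cP/(q)$ of
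dimension $10$, and every proper quotient of $R$ has Gelfand--Kirillov
dimension less than $10$. But $R$ maps onto $J^\sigma$, which has the same
dimension as $J$, namely $10$. Hence $R\cong J^\sigma$, and $B=J^{S_3}$ by
case 5.
\end{proof}

\begin{remark}{\rm
Levasseur and Smith \cite{LS1988} proved that $U(\fg_2)$ maps onto
$U(\fso_7)/J_0$; there $C_7=-\frac{21}4$. For Joseph ideals, the equality
$B=R^\Gamma$ is the enveloping algebra form of the orbit coverings of
\cite{BK1994}. The corresponding decompositions of certain minimal
representations are in \cite{HPS1996}.}\hfill$\diamondsuit$
\end{remark}

\section{Classification of Simple Modules}\label{sec5}

If $E$ is a module over an algebra with an automorphism $\gamma$, let
$E^\gamma$ be the module on which $a$ acts as $\gamma(a)$. We need a standard
piece of Clifford theory; compare \cite{DM1997}.

\begin{lemma}\label{clifford}
Let a finite group $\Delta$ act on a complex algebra $D$ of countable
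dimension, and let $E$ be a simple $D$--module. Put
$\Sigma=\{s\in\Delta\mid E^s\cong E\}$. For $s\in\Sigma$ choose $T_s\in GL(E)$
with $T_s\,a=s(a)\,T_s$ for all $a\in D$. Then the $T_s$ span a semisimple
algebra $\cT$, and $D^\Delta$ has the same invariant subspaces in $E$ as
$\End_\cT(E)$.
\end{lemma}

\begin{proof}
By Schur's Lemma $\cT$ is a quotient of a twisted group algebra of $\Sigma$.
It commutes with $D^\Delta$. Let $f\in\End_\cT(E)$ and let $E_0\subset E$ be
finite dimensional and $\cT$--stable. By the Jacobson density theorem there is
$a\in D$ such that, on $E_0$, we have $a=f$ and $\gamma(a)=0$ for all
$\gamma\notin\Sigma$. For $s\in\Sigma$ we get $s(a)=T_saT_s^{-1}=f$ on $E_0$.
So $|\Sigma|^{-1}\sum_{\gamma\in\Delta}\gamma(a)\in D^\Delta$ agrees with $f$
on $E_0$.
\end{proof}

We will also use the fact that every simple $D^\Delta$--module $V$ lies in a
simple $D$--module. Indeed $D^\Delta$ is a bimodule summand of $D$, so $V$
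embeds in the cyclic module $D\otimes_{D^\Delta}V$. As $V$ generates that
module, it embeds in each simple quotient.

\begin{theorem}\label{main}
Let $\fg$ be a complex simple Lie algebra, $\fh$ a proper subalgebra reductive
in $\fg$, and $V$ an infinite dimensional simple $\fg$--module. Then $V$ is
simple over $\fh$ if and only if, up to automorphism, one of the following
holds.
\smallskip

\noindent{\rm (a)} $(\fg,\fh)$ is $(\fsl_{2n},\fsp_{2n})$ with $n\ge2$, or
$(\fso_N,\fso_{N-1})$ with $N\ge7$. The annihilator of $V$ is one of the
ideals of {\rm Proposition \ref{ideals}}, and $V^\gamma\not\cong V$ for the
involution $\gamma$ that fixes $\fh$.
\smallskip

\noindent{\rm (b)} $(\fg,\fh)$ is one of the pairs $4$ through $10$ of
{\rm Proposition \ref{pairs}}. The annihilator of $V$ is the Joseph ideal, and
$V^\gamma\not\cong V$ for all $\gamma\ne1$ in $\Gamma$.
\smallskip

\noindent{\rm (c)} $(\fg,\fh)=(\fso_7,\fg_2)$. The annihilator of $V$ is one
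of the ideals of {\rm Proposition \ref{ideals}}, and $C_7\ne-6$ on $V$.
\smallskip

\noindent{\rm (d)} $(\fg,\fh)=(\fso_7,\fg_2)$, and $V$ is an
$\fso_7$--submodule of a simple $\fso_8$--module $E$ that is annihilated by
the Joseph ideal and has $E^\gamma\not\cong E$ for all
$\gamma\in S_3\setminus\{1,\sigma\}$.
\end{theorem}

\begin{proof}
If $V$ is simple over $\fh$, then $(\fg,\fh)$ is one of the ten pairs and
$W\subset I$, by Proposition \ref{pairs} and Lemma \ref{fixedvec}. The same
holds in each of (a) through (d). So we assume both. By Lemma \ref{joseph} and
Proposition \ref{ideals} the annihilator is then as described, and $V$ is an
$R$--module.
\smallskip

Suppose that we are not in case 3. If no $\gamma\ne1$ in $\Gamma$ has
$V^\gamma\cong V$, then Lemma \ref{clifford} shows that $V$ is simple over
$R^\Gamma$. This algebra is $B$ by Proposition \ref{image}. Conversely let $V$
be simple over $\fh$ and $V^\gamma\cong V$. Then $T_\gamma$ commutes with
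$\fh$, so it is a scalar. As $\fg$ acts faithfully, $\gamma=1$. That gives (a)
and (b). In case 3 with $C_7\ne-6$ we have $B=R$, which gives (c).
\smallskip

Now take case 3 with $C_7=-6$, so $R=J^\sigma$ and $B=J^{S_3}$. Let $E$ be any
simple $J$--module that contains $V$, and let $\Sigma\subset S_3$ be its
stabilizer. We must show that $V$ is simple over $B$ if and only if
$\Sigma\subset\{1,\sigma\}$.

If $\Sigma\subset\{1,\sigma\}$, apply Lemma \ref{clifford} to $\{1,\sigma\}$
and to $S_3$. It shows that $R$ and $B$ have the same invariant subspaces in
$E$, so $V$ is simple over $B$. If $\sigma\notin\Sigma$ and $\Sigma\ne1$, then
$E$ is simple over $R$, so $V=E$, and $E$ is not simple over $B$ by (b).

The remaining possibility is $\Sigma=S_3$. As $H^2(S_3,\C^\times)=0$, we may
take $\gamma\mapsto T_\gamma$ to be a representation. We claim that the
$T_\gamma$ are linearly independent. If not, choose a relation
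$\sum a_\gamma T_\gamma=0$ with $a_\gamma\in J$, with $a_1\ne0$, and with as
few nonzero terms as possible. Since $J$ acts faithfully, $a_\gamma\ne0$ for
some $\gamma\ne1$. For $x\in J$, multiply the relation by $a_1x$ on the left,
multiply it by $xa_1$ on the right, and subtract. The term with $T_1$ cancels,
so minimality gives
$$
a_1\,x\,a_\gamma=a_\gamma\,\gamma(x)\,\gamma(a_1).
$$
Take symbols in the commutative domain $\gr J$, first for $x=1$ and then for
$x\in\fso_8$. We get $\gamma(x)=x$ for all $x\in\fso_8$, a contradiction.

Thus all three irreducible representations of $S_3$ occur in $E$. By Lemma
\ref{clifford} the two eigenspaces of $T_\sigma$ are simple over $R$, and $V$
is isomorphic to one of them. Each eigenspace contains the isotypic component
of one character of $S_3$ and meets the component of the $2$--dimensional
representation nontrivially. These components are $B$--stable, so $V$ is not
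simple over $B$.
\end{proof}

\section{Classification for Absolutely Simple Groups}\label{sec6}

From now on $G$ is a connected simple Lie group with finite center and $\fg$
is its complexified Lie algebra. Let $\theta$ be a Cartan involution, with
fixed group $K$ and complexified fixed algebra $\fk$. Let $H\ne G$ be a closed
connected $\theta$--stable subgroup with complexified Lie algebra $\fh$; by
Remark \ref{ss} it is enough to treat algebraic $\fh$. Let $\pi$ be an
infinite dimensional irreducible unitary representation of $G$. Its module $V$
of $K$--finite vectors is simple over $\fg$. Write $X$ for the associated
variety of its annihilator.

\begin{proposition}\label{unitary}
The following are equivalent.

{\rm (1)} $\pi|_H$ is a finite direct sum of irreducible representations.

{\rm (2)} $V$ has finite length over $\fh$.

{\rm (3)} $X\cap\fm=\{0\}$.

\noindent Moreover $\pi|_H$ is irreducible if and only if $V$ is simple
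over $\fh$.
\end{proposition}

\begin{proof}
Assume (1), so the commutant of $\pi(H)$ is finite dimensional. For
$u\in U(\fg)^\fh$, the operator $d\pi(u)$ on smooth vectors is closable and
commutes with $\pi(H)$. Its closure is affiliated with the commutant and hence
belongs to it. Thus $\dim A^\fh<\infty$, and Proposition \ref{moment} gives
(3). Likewise (2) implies (3), by Lemma \ref{schur}.

Assume (3). By Proposition \ref{moment}, $V$ is finitely generated over
$U(\fh)$, and the center of $U(\fh)$ acts through a finite dimensional
quotient. By theorems of Harish-Chandra, an $(\fh,K\cap H)$--module with these
properties is admissible and has finite length \cite{W1988}. Each
$(K\cap H)$--isotypic subspace of $V$ is finite dimensional and dense in the
corresponding subspace of $\pi$, so the two are equal. Therefore $\pi|_H$ is
admissible with Harish-Chandra module $V$. Its closed invariant subspaces
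correspond to the $\fh$--submodules of $V$. This gives (1), (2) and the last
assertion.
\end{proof}

Combining this with Theorem \ref{main} we have

\begin{theorem}\label{abs}
Suppose that $\fg$ is simple. Then $\pi|_H$ is irreducible if and only if
$(\fg,\fh,V)$ satisfies one of {\rm (a)} through {\rm (d)} of
{\rm Theorem \ref{main}}.
\end{theorem}

\section{Classification for Complex Groups}\label{sec7}

Let $G$ be a complex simple group with Lie algebra $\fs$, regarded as a real
group. Then $\fg=\fs\oplus\fs$, the involution $\theta$ exchanges the summands,
and $\fk$ is the diagonal. We use two known results.

The first is the Fernando--Kac theorem \cite{F1990}: the elements of a Lie
algebra that act locally finitely on a simple module form a subalgebra. That
subalgebra is proper when the module is infinite dimensional.

The second is Tamori's classification \cite{T2019} of the {\em minimal}
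representations of simply connected simple groups not of type $A$. These are
the irreducible Harish-Chandra modules annihilated by the Joseph ideal (by both
Joseph ideals if the group is complex). We need the following part of it.
\begin{itemize}
\item There is exactly one for each of $\fso(8,\C)$, $\fe_6(\C)$,
$\fe_{6(6)}$, $\fe_{6(2)}$ and $\fg_{2(2)}$.
\item There is none for $\fsp(p,q)$ or $\fe_{6(-26)}$.
\item There are four for $\fsp(2n,\R)$ and two for $\fe_{6(-14)}$, and each of
these is a highest or lowest weight module.
\end{itemize}
For $\fso(8,\C)$ the minimal representation is therefore the bimodule $J$.

\begin{theorem}\label{complex}
Let $G$ be complex simple. Then $\pi|_H$ is irreducible if and only if $H$ is
a complex subgroup, $(\fs,{\rm Lie}\,H)$ is one of the ten pairs, both copies
of $W$ annihilate $V$, and
\smallskip

{\rm (i)} outside case $3$, $\pi\circ\gamma\not\cong\pi$ for all $\gamma\ne1$
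in $\Gamma$;

{\rm (ii)} in case $3$, $V$ does not occur in the minimal representation of
$Spin(8,\C)$.
\end{theorem}

\begin{proof}
By \cite{Du1977} the annihilator of $V$ is
$I_1\otimes U(\fs)+U(\fs)\otimes I_2$ with $I_1,I_2$ primitive. Neither summand
of $\fg$ acts locally finitely on $V$, since with $\fk$ it spans $\fg$. So both
$I_i$ have infinite codimension, and $X\supset\overline\cO\times\overline\cO$.

Let $V$ be simple over $\fh$. Then $X\cap\fm=\{0\}$ and $\fh$ is semisimple.
The projections $\fh_1,\fh_2$ of $\fh$ to the two summands satisfy
(\ref{miss}). So each is $\fs$ or is listed in Proposition \ref{pairs}. In all
these cases, the highest root vector of every simple ideal of $\fh_i$ lies in
$\cO$. Suppose that a simple ideal of $\fh$ has nonzero projection to both
summands, and let $(e_1,e_2)$ be its highest root vector. Then
$(e_1,te_2)\in X\cap\fm$ for a suitable $t\ne0$, which is impossible. Thus
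$\fh=\fh_1\oplus\fh_2$. As $\fh$ is $\theta$--stable, $\fh_1=\fh_2$ and $H$ is
complex. The proof of Lemma \ref{fixedvec} gives $W\subset I_1\cap I_2$. We
assume these conditions from now on, so $V$ is a module over the product
$R_1\otimes R_2$ of two of the algebras of Section \ref{sec4}.
\smallskip

Outside case 3 the image of $U(\fh)$ is
$(R_1\otimes R_2)^{\Gamma\times\Gamma}$. As in Theorem \ref{main}, $V$ is simple
over $\fh$ exactly when its stabilizer in $\Gamma\times\Gamma$ is trivial. If
$(\gamma_1,\gamma_2)$ stabilizes $V$, then both $\fk$ and its image act locally
finitely. As $\fk$ is a maximal subalgebra, they coincide, so
$\gamma_1=\gamma_2$. This gives (i).
\smallskip

Consider case 3. If $C_7=-6$ in $R_i$, put
$(\fs_i,D_i,\Delta_i,\Delta_i')=(\fso_8,J,S_3,\{1,\sigma\})$. Otherwise put
$(\fs_i,D_i,\Delta_i,\Delta_i')=(\fso_7,R_i,1,1)$. Let $D=D_1\otimes D_2$,
$\Delta=\Delta_1\times\Delta_2$ and $\Delta'=\Delta_1'\times\Delta_2'$. The
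images of $U(\fg)$ and $U(\fh)$ in $D$ are $D^{\Delta'}$ and $D^\Delta$. Let
$E$ be a simple $D$--module containing $V$. It is generated by $V$, so $\fk$
acts locally finitely on it. If the stabilizer of $E$ lies in $\Delta'$, then
$V$ is simple over $\fh$ by Lemma \ref{clifford}.

Otherwise some $\gamma=(\gamma_1,\gamma_2)$ stabilizes $E$ with, say,
$\gamma_1\notin\{1,\sigma\}$. Let $\fl\subset\fs_1\oplus\fs_2$ be the subalgebra
acting locally finitely on $E$. It contains $\fk$ and $\gamma\fk$. Its first
projection contains two different subalgebras $\fso_7$, so it is all of
$\fs_1=\fso_8$. Then $\fl\cap\fs_1$ is an ideal of $\fs_1$, and it is zero by
the first paragraph. Hence $\fs_2=\fso_8$, and $\fl$ is the graph of an
automorphism that fixes $\fso_7$, that is, of $1$ or $\sigma$. Twisting $E$ by
$(1,\sigma)$ does not change its restriction to $\fg$, so we may assume that
$\fl$ is the diagonal. Then $E$ is the minimal representation $J$.

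Conversely suppose that $V$ occurs in $J$. The stabilizer of $J$ in $\Delta'$
is generated by $(\sigma,\sigma)$. By Lemma \ref{clifford}, $V$ is isomorphic to
an eigenspace of $\sigma$ on $J$. The group $S_3$ acts faithfully on the domain
$\gr J$, so all of its irreducible representations occur in $J$. As at the end
of the proof of Theorem \ref{main}, $V$ is not simple over $\fh$. This gives
(ii).
\end{proof}

\section{Summary for Simple Groups}\label{sec8}

Outside the special linear and orthogonal families, the conditions reduce to a
short list of representations.

\begin{theorem}\label{summary}
Let $G$, $H$ and $\pi$ be as in {\rm Section \ref{sec6}}. Then $\pi|_H$ is
irreducible in exactly the following cases.
\smallskip

\noindent{\rm 1.} The Lie algebras are real forms of one of the pairs
$1,2,3,5,6$ and $\pi$ is as in {\rm Theorem \ref{abs}}, or they form one of
those complex pairs and $\pi$ is as in {\rm Theorem \ref{complex}}.
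\smallskip

\noindent{\rm 2.} The Lie algebras are $(\fsp(4n,\R),\fsp(2n,\C))$ and $\pi$ is
one of the four minimal representations, the halves of the two oscillator
representations.
\smallskip

\noindent{\rm 3.} The Lie algebras are $(\fg_{2(2)},\fsl(3,\R))$ and $\pi$ is
the minimal representation.
\smallskip

\noindent{\rm 4.} The Lie algebras are $(\fe_{6(-14)},\ff_{4(-20)})$ and $\pi$
is one of the two minimal representations.
\end{theorem}

\begin{proof}
We must examine the pairs 4, 7, 8, 9 and 10, for which $\pi$ has to be minimal.
No complex group occurs, because $\Gamma$ is inner in the first four cases and
the minimal representation is unique in the fifth. So let $\fg$ be simple, and
note that $\theta$ normalizes $\Gamma$.

In cases 7, 8 and 9 the group $G_\C$ is simply connected, so $G_\C^\theta$ is
connected. An element of $\Gamma$ that commutes with $\theta$ therefore
stabilizes $V$. Such an element $\gamma\ne1$ exists in cases 8 and 9, and in
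case 7 when $\theta$ is inner on $\fsl_3$. This leaves $\fsl(3,\R)$, where
$\theta$ inverts $\Gamma=\Z_3$. There $\gamma\fk\ne\fk$ for $\gamma\ne1$. As
$\fk$ is maximal in $\fg$, the Fernando--Kac theorem gives
$V^\gamma\not\cong V$.

In case 4 the real form must be split. Complex conjugation permutes the
summands $\C^{2n_i}$. If it preserves a proper nonempty set of them, then a
nontrivial element of $\Gamma$ is inner on $G$ and stabilizes $V$. Otherwise
$r=2$ and the summands are exchanged, which gives the pair in item 2. In case
10, uniqueness of the minimal representation excludes $\fe_{6(6)}$ and
$\fe_{6(2)}$. The only symmetric pair left is the one in item 4.

In items 2 and 4 the algebra $\fk\cap\fh$ is semisimple. So the involution that
fixes $\fh$ acts by $-1$ on the center of $\fk$. It exchanges highest and lowest
weight modules, and thus does not stabilize $V$.
\end{proof}

The restrictions in items 2, 3 and 4 were already known to be irreducible
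\cite{K2011,V1994,BZ1994}. Theorem \ref{summary} shows that there are no others
for groups of symplectic or exceptional type.

\end{document}
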